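\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ombar}{\overline{\Omega}}

\title[Boundedness by gradient damping: a first-order proof]
{A first-order proof of boundedness in a Keller--Segel model with gradient damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chemotaxis, Gradient damping, Global existence, Boundedness}

\begin{document}

\begin{abstract}
Ishida, Lankeit and Viglialoro proved that the Neumann problem for
\begin{equation}\tag{$\Diamond$}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+f(u)-g(\nabla u),\\
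\tau v_t=\Delta v-v+u,
\end{cases}
\end{equation}
with $\tau\in\{0,1\}$, in a smooth bounded domain of $\R^N$, has global bounded classical solutions
if $f$ is of logistic type and $g$ grows at most quadratically and dominates a multiple of
$|\nabla u|^\gamma$, where $\frac{2N}{N+1}<\gamma\le2$. We give a simpler proof of their theorem in
its full generality. It compares two estimates for a weighted mean of $|\nabla u|$:
\begin{enumerate}[label=\roman*)]
\item a tall function of bounded mass is steep, by Sobolev's inequality;
\item when $\io u^p$ is maximal, $u$ cannot be too steep, by Jensen's inequality.
\end{enumerate}
Only first derivatives of $v$ enter this comparison. Maximal Sobolev regularity is therefore not
needed, and one computation covers both values of $\tau$.
\end{abstract}

\maketitle

\section{Introduction, statements and plan of the proof}

\subsection{The model}
Consider a population of density $u$ which diffuses and follows the gradient of a self-produced
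signal $v$, as in \cite{KS}. Let $f(u)$ be its net growth and $g(\nabla u)$ a further mortality, of
the kind that Souplet \cite{Souplet} interpreted as accidental deaths. This gives the problem
\begin{equation}\label{system}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+f(u)-g(\nabla u)&\text{in }\Omega\times(0,\infty),\\
\tau v_t=\Delta v-v+u&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0,\quad \tau v(\cdot,0)=\tau v_0&\text{in }\Ombar,
\end{cases}
\end{equation}
which Ishida, Lankeit and Viglialoro proposed and motivated ecologically in \cite{ILV}.

\subsection{The Keller--Segel system without gradient terms}
For $f\equiv g\equiv0$ and in dimensions $N\ge2$, solutions may blow up; see the survey \cite{BBTW}.
A sufficiently strong quadratic death term prevents this \cite{TW,W10}, whereas some weaker
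superlinear ones do not \cite{W18}.

\subsection{Gradient damping and the known proof}
According to \cite[Theorem~1.2]{ILV}, damping of order $|\nabla u|^\gamma$ with
$\frac{2N}{N+1}<\gamma\le2$ rules out blow-up. The proof there first develops a local theory with an
extensibility criterion in $L^p(\Omega)$, $p>\frac N2$. It then writes the taxis contribution to
$\frac{d}{dt}\io u^p$ as a multiple of $-\io u^p\Delta v$. This term is reduced to $\io u^{p+1}$, by
the second equation if $\tau=0$ and by a time-weighted maximal Sobolev regularity estimate if
$\tau=1$. Finally, $\io u^{p+1}$ is absorbed by means of a Gagliardo--Nirenberg inequality with a
Lebesgue exponent below one.

The result has since been carried over to attraction-repulsion systems \cite{LACV}, nonlocal sources
\cite{DFV,LFV} and signal consumption \cite{Columbu}. The proofs we know for the fully parabolic
production model, including the recent one in \cite{LFV}, continue to rely on maximal regularity.

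\subsection{Statement of the results}
Throughout the paper, $\Omega\subset\R^N$, $N\ge2$, is a bounded domain with smooth boundary,
$\chi>0$, $\tau\in\{0,1\}$ and $\delta>0$, and we assume that
\begin{gather}
u_0\in C^{1+\delta}(\Ombar),\quad \tau v_0\in C^{2+\delta}(\Ombar),\quad u_0,\tau v_0\ge0,\quad
\partial_\nu u_0=\tau\partial_\nu v_0=0\text{ on }\partial\Omega,\label{data}\\
f\colon\R\to\R\text{ and }g\colon\R^N\to[0,\infty)\text{ are locally Lipschitz},\quad
f(0)\ge0,\quad g(0)=0,\label{lip}\\
g(z)\le C_g(1+|z|^2)\quad\text{for some }C_g>0\text{ and all }z\in\R^N.\label{quad}
\end{gather}
There is no loss in taking $\delta<1$. We put $Q_T=\Ombar\times[0,T]$ and denote by
$C^{1,\frac12}(Q_T)$ the Banach space of all $w$ such that $w$ and $\nabla w$ are continuous on $Q_T$
and $w$ is uniformly $\frac12$-H\"older continuous in $t$. For $\sigma\in(0,1]$ we consider
\begin{equation}\label{Ps}\tag{$P_\sigma$}
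\begin{cases}
u_t=\Delta u+\sigma\big[-\chi\nabla\cdot(u\nabla v)+f(u)-g(\nabla u)\big],&u(\cdot,0)=\sigma u_0,\\
\tau v_t=\Delta v-v+u,&\tau v(\cdot,0)=\tau v_0,
\end{cases}
\end{equation}
with homogeneous Neumann conditions, so that $\sigma=1$ gives \eqref{system}. A \emph{solution on
$[0,T]$} is a classical solution with
\[
u\in C^{1,\frac12}(Q_T)\cap C^{2,1}(\Ombar\times(0,T]),\qquad v\in C^{2,1}(Q_T),
\]
and a \emph{global solution} is a pair that is a solution on $[0,T]$ for every $T>0$. Our first
statement takes the place of the local theory.

\begin{theorem}[Solvability criterion]\label{thm:ex}
Assume \eqref{data}--\eqref{quad}. Suppose that for each $T>0$ there is $K_T>0$ such that
$u\le K_T$ for all $\sigma\in(0,1]$ and all nonnegative solutions of \eqref{Ps} on $[0,T]$. Then
\eqref{system} has exactly one global solution, and this solution is nonnegative.
\end{theorem}

The second is the theorem of Ishida, Lankeit and Viglialoro. Their hypothesis that $f$ be bounded
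above on $[0,\infty)$ is contained in \eqref{damp}.

\begin{theorem}[{\cite[Theorem~1.2]{ILV}}]\label{thm:main}
Assume \eqref{data}--\eqref{quad}, let
\begin{equation}\label{gamma}
\frac{2N}{N+1}<\gamma\le2,
\end{equation}
and suppose that, with some $C_1,C_2,C_3>0$,
\begin{equation}\label{damp}
f(s)\le C_1-C_2s\quad\text{for }s\ge0,\qquad g(z)\ge C_3|z|^\gamma\quad\text{for }z\in\R^N.
\end{equation}
Then \eqref{system} has exactly one classical solution
\[
(u,v)\in\Big(C^{1,\frac12}(\Ombar\times[0,\infty))\cap C^{2,1}(\Ombar\times(0,\infty))\Big)
\times C^{2,1}(\Ombar\times[0,\infty)),
\]
that is, exactly one global solution. It is nonnegative and satisfies
\[
\sup_{t\ge0}\big(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big)<\infty.
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.3]{ILV}}]\label{cor}
Under \eqref{data} and \eqref{gamma}, the same conclusion holds for the source
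$au^\alpha-bu^\beta-c|\nabla u|^\gamma$, where $a,b,c>0$ and $1\le\alpha<\beta$.
\end{corollary}

\subsection{The idea, and what is borrowed}
We leave the taxis contribution in the form $\io u^{p-1}\nabla u\cdot\nabla v$. It then has the same
weight $u^{p-1}$ as the damping term $\io u^{p-1}|\nabla u|^\gamma$. Let $G$ be the mean of
$|\nabla u|$ with this weight, and let $H$ be the height of $u$, defined through $\io u^p$ in
\eqref{HG}. If $p>N$ and $H$ is large, then at a time when $\io u^p$ is maximal we shall find
\[
H^{1+\frac1N}\lesssim G\qquad\text{and}\qquad
G^{\gamma-1}\lesssim1+\|\nabla v\|_{L^\infty(\Omega)}\lesssim H^{1-\frac1p}.
\]
For $p$ close to $N$, these inequalities bound $H$ as soon as $(\gamma-1)(N+1)>N-1$, which is the
lower bound in \eqref{gamma}.

This removes the maximal regularity step and the separate $L^p$ estimates for $\tau=0$ and $\tau=1$.
Since $p>N$, the $L^\infty$ bound then follows from one application of Duhamel's formula, with no
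further interpolation. Moreover, the comparison does not use the diffusion of $u$, so that $\sigma$
cancels. A single fixed point argument on $[0,T]$ can therefore replace the local existence result
and the successive extensibility criteria of \cite{ILV}.

We have not seen this comparison used for \eqref{system}; the other ingredients are known. The mass
bound, the functional in the uniqueness proof and the use of Lieberman's estimate for solutions
already known to be bounded come from \cite{ILV}. The semigroup arguments are customary in
chemotaxis (\cite[Lemma~4.1]{HW}, \cite[Lemma~3.2]{BBTW}), and the fixed point scheme is the
classical one of Leray and Schauder (cf.\ \cite[Ch.~V]{LSU}). Lemma~\ref{lem:steep} is an inequality
of Nash type, derived in the usual way from those of Sobolev and H\"older.

Theorem~\ref{thm:ex} is proved in \S\ref{sec:ex}. The boundedness argument occupies
\S\ref{sec:apriori}.

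\section{From a priori bounds to global solutions. Proof of Theorem \ref{thm:ex}}\label{sec:ex}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $u(t)$ for $u(\cdot,t)$. The constant $C$
may change from line to line. With $\Delta$ the Neumann Laplacian, we put
\[
S(t)=e^{t(\Delta-1)},\qquad R=(1-\Delta)^{-1}=\int_0^\infty S(t)\,dt.
\]
These operators preserve order and are contractions on $C^0(\Ombar)$. The equation for $v$ reads
\begin{equation}\label{vformula}
v(t)=\int_0^\infty S(s)u(t)\,ds\quad(\tau=0),\qquad
v(t)=S(t)v_0+\int_0^tS(s)u(t-s)\,ds\quad(\tau=1).
\end{equation}
We quote three standard facts about scalar equations.

\begin{enumerate}[label=(\Alph*),leftmargin=*,itemsep=4pt]
\item\label{A} \emph{Smoothing} (\cite[Lemma~1.3]{Wagg}, \cite[Lemma~3.3]{FIWY}). Let $N<p<\infty$.
There is $C>0$ such that, with $k(t)=C(1+t^{-\frac12-\frac N{2p}})e^{-t}$,
\[
\|S(t)h\|_{W^{1,\infty}(\Omega)}\le k(t)\|h\|_p,\qquad
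\|S(t)\nabla\cdot\psi\|_\infty\le k(t)\|\psi\|_p
\]
for $t>0$, $h\in C^0(\Ombar)$ and $\psi\in C^1(\Ombar;\R^N)$ with $\psi\cdot\nu=0$ on
$\partial\Omega$. Note that $k\in L^1(0,\infty)$.

\item\label{B} \emph{Linear H\"older theory} (\cite[\S5.1]{Lunardi}, \cite[Thm.~IV.5.3]{LSU},
\cite[Thms.~6.30, 6.31]{GT}). Let $\mu\in\{0,1\}$, $h\in C^0(Q_T)$ and $z_0\in C^{1+\delta}(\Ombar)$
with $\partial_\nu z_0=0$. The mild solution of $z_t=\Delta z-\mu z+h$, $\partial_\nu z=0$,
$z(0)=z_0$ satisfies, with $C=C(\Omega,T,\delta)$,
\[
\|z\|_{C^{1+\delta,\frac{1+\delta}2}(Q_T)}\le
C\big(\|z_0\|_{C^{1+\delta}(\Ombar)}+\|h\|_{C^0(Q_T)}\big).
\]
If $h\in C^{\delta,\frac\delta2}(Q_T)$, then $z\in C^{2,1}(\Ombar\times(0,T])$ is a classical
solution. If in addition $z_0\in C^{2+\delta}(\Ombar)$, then
\[
\|z\|_{C^{2+\delta,1+\frac\delta2}(Q_T)}\le
C\big(\|z_0\|_{C^{2+\delta}(\Ombar)}+\|h\|_{C^{\delta,\frac\delta2}(Q_T)}\big).
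\]
The operator $R$ is bounded from $C^\delta(\Ombar)$ to $C^{2+\delta}(\Ombar)$.

\item\label{Cc} \emph{Gradient estimate for bounded solutions} (a special case of
\cite[Thm.~1.2]{Lieberman}). Let $z\in C^{1,\frac12}(Q_T)\cap C^{2,1}(\Ombar\times(0,T])$ solve
$z_t=\nabla\cdot(\nabla z-z\psi)+h$, with $\partial_\nu z=\psi\cdot\nu=0$ on
$\partial\Omega\times[0,T]$. If
\[
|z|\le K,\quad |h|\le K(1+|\nabla z|^2),\quad \|\psi\|_{C^{\delta,\frac\delta2}(Q_T)}\le K,\quad
\|z(0)\|_{C^{1+\delta}(\Ombar)}\le K,
\]
then $\|z\|_{C^{1,\frac12}(Q_T)}\le C(K,\Omega,T,\delta)$.
\end{enumerate}

\begin{lemma}\label{lem:unique}
Problem \eqref{Ps} has at most one solution on $[0,T]$, and any solution is nonnegative.
\end{lemma}

\begin{proof}
For a solution, $u$, $\nabla u$, $\nabla v$ and $\Delta v$ are bounded on $Q_T$, so \eqref{lip} gives
$u_t\ge\Delta u-C(|u|+|\nabla u|)$. Hence $u_-=\max\{-u,0\}$ satisfies
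\[
\frac12\frac d{dt}\io u_-^2\le-\io|\nabla u_-|^2+C\io u_-(u_-+|\nabla u_-|)\le C\io u_-^2.
\]
As $u_-(0)=0$, we get $u\ge0$, and then $v\ge0$ by \eqref{vformula}.

Let $(U,V)$ be the difference of two solutions. Testing with $U$ and $V$, and using the same bounds
and \eqref{lip}, we obtain
\begin{align*}
\frac12\frac d{dt}\io U^2+\io|\nabla U|^2&\le C\io(|U|+|\nabla V|)|\nabla U|+C\io U^2
\le\io|\nabla U|^2+L\io\big(U^2+|\nabla V|^2\big),\\
\frac\tau2\frac d{dt}\io V^2+\io|\nabla V|^2&=\io(UV-V^2)\le\io U^2
\end{align*}
for some $L>0$. Thus $y=\io U^2+\tau L\io V^2$ satisfies $y'\le4Ly$ and $y(0)=0$. It follows that
$U=0$, and $V=0$ by \eqref{vformula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
By Lemma~\ref{lem:unique}, solutions on different time intervals are nonnegative and agree where both
are defined. It thus suffices to solve \eqref{system} on $[0,T]$ for an arbitrary $T>0$. Put
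$X=C^{1,\frac12}(Q_T)$ and $Y=C^{\delta,\frac\delta2}(Q_T)$. We use the Leray--Schauder theorem
\cite[Thm.~11.3]{GT}: a continuous compact map $\Phi\colon X\to X$ has a fixed point if the solutions
of $u=\sigma\Phi(u)$, $0<\sigma\le1$, form a bounded set.

\emph{The map.} For $w\in X$, define $v_w$ by \eqref{vformula} with $w$ in place of $u$. The affine
map $w\mapsto(\nabla v_w,\Delta v_w)$ is continuous from $X$ to $Y^{N+1}$. For $\tau=1$ this is part
of \ref{B}. For $\tau=0$ it follows from $\Delta v_w=v_w-w$ and the estimates
\[
\|v_w(t)\|_{C^{2+\delta}(\Ombar)}\le C\|w\|_X,\qquad
\|v_w(t)-v_w(s)\|_{W^{1,\infty}(\Omega)}\le C\|w\|_X|t-s|^{\frac12},
\]
given by \ref{B} and \ref{A}. Therefore
\[
F(w)=-\chi\nabla w\cdot\nabla v_w-\chi w\Delta v_w+f(w)-g(\nabla w)
\]
defines a continuous map $X\to C^0(Q_T)$ which is bounded on bounded sets. Let $\Phi(w)$ be the mild
solution of $z_t=\Delta z+F(w)$, $\partial_\nu z=0$, $z(0)=u_0$. By \ref{B} and the compactness of
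the embedding $C^{1+\delta,\frac{1+\delta}2}(Q_T)\hookrightarrow X$, the map $\Phi$ is continuous and
compact.

\emph{Regularity.} Let $u=\sigma\Phi(u)$ and $v=v_u$. Then $u\in C^{1+\delta,\frac{1+\delta}2}(Q_T)$,
so $F(u)\in Y$, and \ref{B} gives $u\in C^{2,1}(\Ombar\times(0,T])$. Also $v\in C^{2,1}(Q_T)$. For
$\tau=1$ this is again \ref{B}. For $\tau=0$ we have $v=Ru\in C^0([0,T];C^{2+\delta}(\Ombar))$, and
$v_t=Ru_t=v-u+\sigma RF(u)$ extends continuously to $t=0$. Hence $(u,v)$ solves \eqref{Ps} on
$[0,T]$, and $0\le u\le K_T$ by Lemma~\ref{lem:unique} and the hypothesis.

\emph{The bound in $X$.} If $\tau=1$, the first estimate in \ref{B} now bounds $\nabla v$ in $Y^N$.
By \eqref{quad}, we may apply \ref{Cc} with $\psi=\sigma\chi\nabla v$ and
$h=\sigma(f(u)-g(\nabla u))$. If $\tau=0$, then $\nabla v$ and $\Delta v=v-u$ are bounded by \ref{A},
and we may apply \ref{Cc} with $\psi=0$ and $h=\sigma F(u)$. In both cases $\|u\|_X$ is bounded
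independently of $u$ and $\sigma$. So $\Phi$ has a fixed point $u$, and $(u,v_u)$ solves
\eqref{system} on $[0,T]$ by the previous step.
\end{proof}

\section{Height versus slope. Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}
\label{sec:apriori}

We now assume the hypotheses of Theorem~\ref{thm:main}. Condition \eqref{gamma} gives $\gamma>1$ and
$\frac{1-1/N}{\gamma-1}<1+\frac1N$, so we can fix $p>N\ge2$ such that
\begin{equation}\label{kappa}
\kappa:=\frac{1-\frac1p}{\gamma-1}<1+\frac1N.
\end{equation}
Let $(u,v)$ be a nonnegative solution of \eqref{Ps} on $[0,T]$. \emph{In this section, all constants
are independent of $T$, of $\sigma$ and of the solution.}

\subsection{The mass and the signal}

\begin{lemma}\label{lem:basic}
Let $m=\max\{\io u_0,\,C_1|\Omega|/C_2\}$. For all $t\in[0,T]$,
\begin{equation}\label{basic}
\io u(t)\le m\qquad\text{and}\qquad
\|v(t)\|_{W^{1,\infty}(\Omega)}\le C\Big(1+\max_{s\in[0,T]}\|u(s)\|_p\Big).
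\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\frac d{dt}\io u\le\sigma\big(C_1|\Omega|-C_2\io u\big)$. By \ref{A},
both integrals in \eqref{vformula} have $W^{1,\infty}$ norm at most
$\|k\|_{L^1(0,\infty)}\max_s\|u(s)\|_p$. If $\tau=1$, the remaining term $S(t)v_0$ is bounded in
$W^{1,\infty}(\Omega)$, by \ref{B} for $t\le1$ and by \ref{A} for $t\ge1$.
\end{proof}

\subsection{Two estimates for the mean slope}
For a nonnegative $w\in C^1(\Ombar)$ with $0<\io w\le m$, define the \emph{height} and the
\emph{mean slope} of $w$ by
\begin{equation}\label{HG}
H=\Big(\frac1m\io w^p\Big)^{\frac1{p-1}},\qquad G=\frac{\io w^{p-1}|\nabla w|}{\io w^{p-1}}.
\end{equation}
The mass constraint alone bounds the slope from below.

\begin{lemma}\label{lem:steep}
There is $C=C(\Omega,m,p)$ such that $H^{1+\frac1N}\le C(G+H)$ for all such $w$.
\end{lemma}

\begin{proof}
The measure $\frac wm\,dx$ has total mass at most one. By H\"older's inequality for this measure,
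$\big(\frac1m\io w^r\big)^{1/(r-1)}$ is nondecreasing in $r>1$. Comparing $r=p-1$ and
$r=\frac{pN}{N-1}$ with $r=p$ gives
\[
\io w^{p-1}\le mH^{p-2},\qquad \io w^{\frac{pN}{N-1}}\ge mH^{\frac{pN}{N-1}-1}.
\]
The Sobolev embedding $W^{1,1}(\Omega)\hookrightarrow L^{\frac N{N-1}}(\Omega)$, applied to $w^p$,
now yields
\[
m^{1-\frac1N}H^{p-1+\frac1N}\le\|w^p\|_{\frac N{N-1}}
\le C\Big(pG\io w^{p-1}+\io w^p\Big)\le CmH^{p-2}(pG+H).
\]
It remains to divide by $H^{p-2}$.
\end{proof}

The damping supplies the opposite estimate.

\begin{lemma}\label{lem:Lp}
There is $C>0$ such that $\|u(t)\|_p\le C$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $t_0$ be the first time at which $\io u^p$ attains its maximum over $[0,T]$. If $t_0=0$, then
$\|u_0\|_p$ is a bound. Otherwise $u(t_0)\not\equiv0$, and $\frac d{dt}\io u^p\ge0$ at $t_0$. Let $H$
and $G$ be the height and the mean slope of $u(t_0)$. Then
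\begin{equation}\label{vH}
\max_{s\in[0,T]}\|u(s)\|_p=m^{\frac1p}H^{1-\frac1p},\qquad\text{so that}\qquad
\|\nabla v(t_0)\|_\infty\le C\big(1+H^{1-\frac1p}\big)
\end{equation}
by \eqref{basic}. We test the first equation of \eqref{Ps} with $u^{p-1}$, discard the diffusion term
$-(p-1)\io u^{p-2}|\nabla u|^2$ and use \eqref{damp}. At $t_0$, this gives
\[
0\le\frac1{\sigma p}\frac d{dt}\io u^p\le
\io u^{p-1}\Big(\chi(p-1)|\nabla v||\nabla u|+C_1-C_3|\nabla u|^\gamma\Big).
\]
We divide by $\io u^{p-1}$. Jensen's inequality and \eqref{vH} then show that
\[
C_3G^\gamma\le C_3\frac{\io u^{p-1}|\nabla u|^\gamma}{\io u^{p-1}}
\le C\big(1+H^{1-\frac1p}\big)G+C_1.
\]
Thus either $G\le1$ or $G^{\gamma-1}\le C(1+H^{1-\frac1p})$, and in both cases $G\le C(1+H^\kappa)$.
By Lemma~\ref{lem:steep},
\[
H^{1+\frac1N}\le C(1+H^\kappa+H).
\]
In view of \eqref{kappa}, this implies $H\le C$, and the claim follows from \eqref{vH}.
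\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:basic} and \ref{lem:Lp}, we have $\|u(t)\|_p+\|v(t)\|_{W^{1,\infty}(\Omega)}\le C$
on $[0,T]$. Since $\sigma(f(u)-g(\nabla u))\le C_1$ and $S$ preserves order, Duhamel's formula and
\ref{A} give
\begin{align*}
0\le u(t)&\le\sigma S(t)u_0+\int_0^tS(t-s)\big[-\sigma\chi\nabla\cdot(u\nabla v)+u+C_1\big](s)\,ds\\
&\le\|u_0\|_\infty+\|k\|_{L^1(0,\infty)}\max_{s\in[0,T]}
\Big(\chi\|u(s)\|_p\|\nabla v(s)\|_\infty+\|u(s)+C_1\|_p\Big)\le C.
\end{align*}
This verifies the hypothesis of Theorem~\ref{thm:ex}, so \eqref{system} has a unique global solution,
which is nonnegative. The bounds just obtained for $\|u(t)\|_\infty$ and
$\|v(t)\|_{W^{1,\infty}(\Omega)}$ apply to it with $\sigma=1$, and they do not depend on $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $f(s)=as_+^\alpha-bs_+^\beta$ and $g(z)=c|z|^\gamma$, where $s_+=\max\{s,0\}$. These functions
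satisfy \eqref{lip} and \eqref{quad}. They also satisfy \eqref{damp} with $C_2=1$ and $C_3=c$,
because $f(s)+s\to-\infty$ as $s\to\infty$.
\end{proof}

\begin{remark}[Smaller exponents]
Apart from ensuring $\gamma>1$, the lower bound in \eqref{gamma} is used only in \eqref{kappa}. Our
argument does not decide the question, raised in \cite{ILV}, whether unbounded solutions exist for
some $\gamma\in[1,\frac{2N}{N+1}]$. Numerical evidence of blow-up under weak gradient damping is
reported in \cite{LACV}.
\end{remark}

\end{document}
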